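\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mj}{\mathfrak{j}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Semiclassical evaluation of energy-dependent transport]
{Semiclassical evaluation of energy-dependent transport with tunnel barriers:\\
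Equivalence with random matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko and Kuipers proved that the semiclassical diagrammatic rules
reproduce random matrix theory for a chaotic cavity with ideal leads at a
single energy. We remove both restrictions, for systems with and without
time-reversal symmetry. For any product of scattering matrix elements, each at
its own energy and magnetic field, and for arbitrary tunnel barriers, the sum
over diagrams is the complete asymptotic expansion of the random matrix average.
The remainder is bounded uniformly in all parameters. At optimal truncation it
is exponentially small in the total transparency of the leads, which is best
possible.

At zero field we also find two regimes of exact agreement. With any barriers
and any number of channels, the sum over diagrams converges to the random matrix
answer for durations below the Heisenberg time, or half of it under
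time-reversal symmetry. With ideal leads, its Borel sum is the random matrix
answer at all energies. In particular we prove the conjectured equivalence for
all linear and non-linear moments of the time-delay matrix.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A chaotic cavity whose leads carry $N$ channels in total is described by an
$N\times N$ scattering matrix $S$. Conductance and shot noise involve $S$ at one
energy only. Other observables involve several energies at once, the best known
being the time-delay matrix
\begin{equation*}
  Q=-\rmi S^\dagger\,\partial S/\partial\epsilon .
\end{equation*}
We measure the energy $\epsilon$ in units of $\hbar/T_{\mathrm H}$, where
$T_{\mathrm H}$ is the Heisenberg time. A positive imaginary part of $\epsilon$
represents absorption, and $S$ may also depend on a weak magnetic field $\phi$.
Channel $c$ contains a tunnel barrier of transparency $T_c\in(0,1]$, and we put
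\begin{equation*}
  r_c=\sqrt{1-T_c},\qquad r=\diag(r_1,\ldots,r_N),\qquad g=T_1+\cdots+T_N .
\end{equation*}
The leads are \emph{ideal} if $r=0$. We set $\beta=1$ if the system has
time-reversal symmetry (TRS) at $\phi=0$, and $\beta=2$ otherwise.

The statistics of $S$ can be predicted by random matrix theory (RMT), or by
summing over diagrams that describe correlated classical trajectories
\cite{rs02,mhbh07}. For ideal leads and a single energy, Berkolaiko and Kuipers
\cite{bk13} proved that the two predictions agree to all orders in $1/N$; Novaes
\cite{n13,n15} gave another derivation. The proof in \cite{bk13} cancels
diagrams in pairs, using the fact that the factors of a link and of an encounter
multiply to $-1$. Energy differences and barriers destroy this property, and the
equivalence in their presence was left open there.

The progress since then has concerned particular observables. For ideal leads
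without TRS, Novaes \cite{n15b,n22} summed the diagrams for
$\Tr[S(\epsilon)S^\dagger(-\epsilon)]^n$ and deduced that the linear moments
$\langle\Tr Q^n\rangle$ take their RMT values. Kuipers, Savin and Sieber
\cite{kss14} found separate rules for $Q$. With and without TRS, they verified
the second moments exactly and the linear moments to five orders, extending
\cite{bk10,bk11}. For general moments without TRS, the agreement of their rules
with RMT was reduced to a conjectural identity \cite{n23}, which the recent
review \cite{n26} lists as unproved. With barriers there are results at low
orders \cite{w07,k09,kr13} and matrix models for special arrangements of the
barriers \cite{bn21,nk23}. It is also known that the RMT answers then contain
exponentially small terms \cite{obn22,nk23,a26}.

Here we treat all these situations together. Let $\widetilde S=S+r$ be the
scattering matrix with the prompt reflection $-r$ removed. Every polynomial
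observable is a combination of the correlators
\begin{equation}
  \label{eq:C}
  C=\Bigl\langle\,\prod_{j=1}^{p}\widetilde S_{o_ji_j}(\epsilon_j,\phi_j)
  \prod_{j=1}^{q}\widetilde S_{o'_ji'_j}(\epsilon'_j,\phi'_j)^*
  \Bigr\rangle_{\mathrm{RMT}},
\end{equation}
where the star is complex conjugation. We take $p,q\geq1$, since a non-empty
product with factors of only one kind averages to zero. Let $\Delta_k$ be the
total semiclassical contribution to the same correlator from the diagrams of
\emph{order} $k$, that is, with $k$ more links than encounters. Both sides are
defined precisely in Sections~\ref{sec:rmt} and~\ref{sec:semi}.

\begin{theorem}
  \label{thm:main}
  Let $\beta\in\{1,2\}$.
  \begin{enumerate}
  \item[(i)] There is a constant $A$, depending only on $p$ and $q$, such that
  \begin{equation}
    \label{eq:main}
    \Bigl|C-\sum_{k<K}\Delta_k\Bigr|\leq\frac{A^K K!}{g^K}
    \qquad\text{for all }K\geq1 .
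  \end{equation}
  This holds for all $N$, all barriers, all channel indices, all real fields and
  all energies in the closed upper half-plane.
  \end{enumerate}
  Suppose in addition that the fields vanish and the energies are real.
  \begin{enumerate}
  \item[(ii)] Let $C(\omega)$ and $\Delta_k(\omega)$ be obtained by adding
  $\omega$ to each of $\epsilon_1,\ldots,\epsilon_p$. Let $0<\tau<\beta/2$, and
  let $W\in L^1(\mathbb R)$ satisfy
  $\int W(\omega)\rme^{\rmi\omega t}\rmd\omega=0$ for $t\geq\tau$. Then, for all
  $N$ and all barriers,
  \begin{equation*}
    \int W(\omega)C(\omega)\,\rmd\omega
    =\sum_{k=1}^\infty\int W(\omega)\Delta_k(\omega)\,\rmd\omega ,
  \end{equation*}
  and the series converges geometrically.
  \item[(iii)] Let the leads be ideal. Expand $\sum_k\Delta_k$ as a formal series
  $\sum_k P_k(\beps)N^{-k}$, where $\beps$ lists the $p+q$ energies. Then
  $\mathcal B(s,\beps)=\sum_kP_k(\beps)s^k/k!$ is an entire function, and
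  \begin{equation*}
    C=N\int_0^\infty\rme^{-Ns}\,\mathcal B(s,\beps)\,\rmd s
  \end{equation*}
  whenever $N$ exceeds the number of distinct channels in \eqref{eq:C}.
  \end{enumerate}
\end{theorem}

Taking $K$ close to $g/A$ in \eqref{eq:main} leaves an error that is
exponentially small in $g$. Example~\ref{ex:sharp} shows that such an error is
really present, so that with barriers the exact identity $C=\sum_k\Delta_k$ is
false. Parts (ii) and (iii) locate the failure. The variable $t$ in (ii) is the
total duration of the trajectories in units of $T_{\mathrm H}$, so a discrepancy
needs both barriers and durations of the order of the Heisenberg time.

\begin{corollary}
  \label{cor:delay}
  Let $\beta\in\{1,2\}$ and consider a moment
  $\langle\Tr Q^{n_1}\cdots\Tr Q^{n_l}\rangle$. For ideal leads and all large
  $N$, its semiclassical series converges to the RMT value. This is true both
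  for the series obtained by differentiating the energy-dependent diagrams and
  for the series given by the rules of \cite{kss14}. With barriers whose
  transparencies are bounded away from zero, the former series is the asymptotic
  expansion of the RMT value to all orders as $N\to\infty$.
\end{corollary}

We do not look for new cancellations. Instead we apply the theorem of
\cite{bk13} to a large circular-ensemble matrix from which $S$ is built, and
glue the resulting diagrams together. This produces the energy-dependent rules
with barriers. Resummations of this type are used at low orders in
\cite{bb96,pb03}. A formal agreement is also suggested by the colour--flavour
transformation \cite{z98} and by the comparison with the $\sigma$ model for
closed systems \cite{mhbha05}. The main work lies in estimates that are uniform
in the size of the auxiliary matrix. As in \cite{bk13}, the diagrammatic rules
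themselves are taken as given.

Sections~\ref{sec:rmt} and~\ref{sec:semi} describe the two theories, and
Section~\ref{sec:glue} contains the gluing argument. The three parts of
Theorem~\ref{thm:main} are proved in Sections~\ref{sec:all}, \ref{sec:heis}
and~\ref{sec:ideal}, the last of which also proves Corollary~\ref{cor:delay}.

%%%%%%%%%%%%%%%%%%%%%%
\section{RMT prediction}
\label{sec:rmt}

\subsection{The model}

We use the standard construction in which all but $N$ channels of a large
circular ensemble are closed off \cite{bb97,pb03}. Let $M=N+L$, and draw $U$ from
$\mathrm{COE}(M)$ if $\beta=1$ and from $\mathrm{CUE}(M)$ if $\beta=2$. The first
$N$ coordinates are called \emph{open} and the others \emph{closed}. Let $P$ be
the $M\times N$ matrix of open coordinate vectors, and let $T=\diag(T_c)$. Then
\begin{equation}
  \label{eq:model}
  \begin{gathered}
  S(\epsilon,\phi)=-r+z\sqrt T\,P^\T U(1-zRU)^{-1}P\sqrt T,\\
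  z=\rme^{\rmi\epsilon/M},\qquad R=r\oplus\rme^{\rmi\phi H/\sqrt M}.
  \end{gathered}
\end{equation}
Here $H$ is a fixed Hermitian antisymmetric matrix with eigenvalues $\pm1$, apart
from one zero if $L$ is odd. Transposing $R$ reverses the field.

For $|z|<1$ the matrix $S$ is a contraction. Indeed,
$Sa=-ra+\sqrt TP^\T\psi$, where $\psi=zU(P\sqrt Ta+R\psi)$, and
\begin{equation*}
  \|Sa\|^2+\|P\sqrt Ta+R\psi\|^2=\|a\|^2+\|\psi\|^2 .
\end{equation*}
Being rational and bounded, $S$ is analytic on the closed disc $|z|\leq1$. If
$S_0$ denotes \eqref{eq:model} with ideal leads, then
\begin{equation}
  \label{eq:mobius}
  \widetilde S=\sqrt T\,S_0(1-rS_0)^{-1}\sqrt T .
\end{equation}

We write $C_M$ for the average \eqref{eq:C} in this model and $C$ for its limit as
$M\to\infty$. In non-zero fields $C$ may be taken to be any limit point. At zero
field we recall why the limit exists; compare \cite{aw15}.

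\begin{lemma}
  \label{lem:limit}
  At zero field, the joint law of $S$ and its energy derivatives at finitely many
  energies converges as $M\to\infty$. The limit is the same if one takes
  $z=\rme^{\rmi\epsilon/L}$.
\end{lemma}

\begin{proof}
  We have $S_0=(\mathcal K-1)(\mathcal K+1)^{-1}$, where
  \begin{equation*}
    \mathcal K=P^\T\frac{1+zU}{1-zU}P=\rmi\sum_l\psi_l\psi_l^\dagger f(x_l),
    \qquad f(x)=\frac1M\cot\frac{\epsilon-x}{2M}.
  \end{equation*}
  Here $\rme^{-\rmi x_l/M}$, with $|x_l|\leq\pi M$, are the eigenvalues of $U$, and
  $\psi_l/\sqrt M$ are the open components of its eigenvectors. On a bounded
  interval the $x_l$ converge to the sine process of index $\beta$, and the
  $\psi_l$ to independent Gaussian vectors.

  Over $|x|>Y$, both $\int f$ and $\int|f|^2$ are $O(1/Y)$. The variance of the
  corresponding part of $\mathcal K$ is $O(\int|f|^2)$, because the eigenvectors
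  are Haar distributed and $\langle|\Tr U^n|^2\rangle=O(M)$ for $n\neq0$. This
  part is therefore small for large $Y$, uniformly in $M$, and $\mathcal K$
  converges to the principal value of
  $2\rmi\sum_l\psi_l\psi_l^\dagger/(\epsilon-x_l)$. The same argument applies to
  derivatives and to the other choice of $z$.
\end{proof}

Up to normalisation, this limit is the reactance matrix of the Hamiltonian
approach \cite{vwz85}. For ideal leads, the inverse eigenvalues of $Q$ then follow
the Laguerre ensemble \cite{bfb99}.

\subsection{Class coefficients}
\label{sec:class}

We collect the known facts that we need in a form covering both symmetry classes.
Put $\kappa=2/\beta$. Consider the matchings of $\{1,\ldots,2n\}$, allowing for
$\beta=2$ only those that join odd points to even points. Let $\ms$ be the matching
$\{1,2\},\{3,4\},\ldots$. The union of two matchings consists of loops, whose
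half-lengths form a partition of $n$ called the \emph{type} of the pair. Define
matrices indexed by matchings,
\begin{equation*}
  \Omega_x(\mm,\mm')=x^{\text{number of loops}},\qquad
  V_x=\Omega_{x+\kappa-1}^{-1}.
\end{equation*}
Matrices whose entries depend only on the type commute with each other. For
$n\leq M$ one has \cite{s80,cs06,m12}
\begin{equation}
  \label{eq:wg}
  \Bigl\langle\prod_{i=1}^nU_{a_{2i-1}a_{2i}}U^*_{b_{2i-1}b_{2i}}\Bigr\rangle
  =\sum_{\varpi}V_M(\ms,\varpi^{-1}\ms)\prod_{i=1}^{2n}\delta_{a_i,b_{\varpi(i)}},
\end{equation}
where $\varpi$ runs over $S_{2n}$ and must preserve parity if $\beta=2$.

Next, let $Y=Y_1\otimes\cdots\otimes Y_n$ be a product of $x\times x$ matrices,
with $x\geq n$. Its average under simultaneous conjugation by $O(x)$ if $\beta=1$,
or by $U(x)$ if $\beta=2$, is \cite{cs06}
\begin{equation}
  \label{eq:twirl}
  \sum_{\mm,\mm'}\delta_\mm\,\Omega_x^{-1}(\mm,\mm')\,Y(\mm').
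\end{equation}
Here $\delta_\mm$ is the product of Kronecker deltas along $\mm$, and $Y(\mm')$ is
the contraction of $Y$ with $\delta_{\mm'}$.

The eigenvalues of $V_x^{-1}$ are
\begin{equation}
  \label{eq:content}
  [x]_\lambda=\prod_{(i,j)\in\lambda}(x+\kappa j-i),\qquad\lambda\vdash n .
\end{equation}
Moreover $\Omega_x\ms=\prod_{i=0}^{n-1}(x+J_i)\ms$, where the Jucys--Murphy element
$J_i$ is a sum of $\kappa i$ transpositions \cite{zj10}. The $J_i$ commute with each
other and with every $\Omega_x$. Write $\|\cdot\|_1$ for the sum of the moduli of the
entries in a row, which is the same for all rows. Expanding $(x+J_i)^{-1}$
geometrically gives, for complex $x$ with $|x|>\kappa n$,
\begin{equation}
  \label{eq:l1}
  \begin{gathered}
  \|\Omega_x^{-1}\|_1\leq\prod_{i=0}^{n-1}\frac1{|x|-\kappa i},\qquad
  \|V_x\|_1\leq\frac1{(|x|-\kappa n)^{n}},\\
  \|V_x\Omega_x\|_1\leq\Bigl(1+\frac1{|x|-\kappa n}\Bigr)^n .
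  \end{gathered}
\end{equation}
For every $x>0$ we also have $\|\Omega_x\|_1=\prod_{i=0}^{n-1}(x+\kappa i)$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Semiclassical approximation}
\label{sec:semi}

Semiclassically, the factors in \eqref{eq:C} are sums over trajectories
$\gamma_j\colon i_j\to o_j$ and $\gamma'_j\colon i'_j\to o'_j$. Primed and unprimed
trajectories run together along links and change partners in encounters. With
barriers they can also change partners at a lead, where some of them are reflected
while others enter or leave.

\begin{definition}
  \label{def:diagram}
  A \emph{diagram} is a ribbon graph, not necessarily connected or orientable, with
  the following structure.
  \begin{enumerate}
  \item Each vertex is either an \emph{encounter}, of even degree at least $4$, or
  a \emph{lead vertex}, of any positive degree. A lead vertex has one marked corner,
  its \emph{opening}.
  \item Removing the openings cuts the boundary into $p+q$ arcs and leaves no closed
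  curve. The arcs are directed and labelled
  $\gamma_1,\ldots,\gamma_p,\gamma'_1,\ldots,\gamma'_q$.
  \item Each edge, or \emph{link}, has an unprimed arc on one side and a primed arc
  on the other. If $\beta=2$, they run in the same direction.
  \end{enumerate}
  Diagrams are counted up to homeomorphisms preserving this structure. A diagram
  with $e$ links and $v$ encounters has \emph{order} $k=e-v$.
\end{definition}

Each opening holds two ends of arcs, so there are $p+q$ lead vertices. The
half-edges around an encounter $y$ of degree $2l$ belong alternately to its two
ends. Each corner is thus a passage through $y$ in one of two directions, recorded
by a sign $\sigma$. Put
\begin{equation}
  \label{eq:Gamma}
  \Gamma(y)=\sum_{c=1}^N(1-r_c^{2l})
  -\rmi\Bigl(\sum\epsilon_j-\sum\epsilon_j'^{\,*}\Bigr)
  +\frac12\Bigl(\sum\sigma\phi_j-\sum\sigma\phi'_j\Bigr)^2,
\end{equation}
where the sums in brackets run over the $l$ unprimed and the $l$ primed passages.
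For a link, $\Gamma$ is defined by placing a vertex of degree two on it.

\begin{definition}
  \label{def:rules}
  The contribution of a diagram is the product of
  \begin{itemize}
  \item a factor $1/\Gamma$ for each link,
  \item a factor $-\Gamma$ for each encounter,
  \item a factor $T_cr_c^{d-1}$ for each lead vertex of degree $d$ whose two arc
  ends belong to the same channel $c$, and $0$ if their channels differ.
  \end{itemize}
  The sum of the contributions of order $k$ is $\Delta_k$.
\end{definition}

This combines the rules for energies and fields \cite{mhbh07,bk10} with those for
barriers \cite{w07,k09,kr13}. The lead factor gives the amplitude $\sqrt{T_c}$ to
each transmission and $r_c$ to each reflection. For $d=2l-1$ it is the usual
probability $T_c(1-T_c)^{l-1}$. Even $d$ occurs only when two unprimed, or two
primed, ends share a channel. For ideal leads, equal real energies and zero field,
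only lead vertices of degree one survive and $\Gamma=N$. These are the rules of
\cite{bk13}, whose result we use in the following form.

\begin{theorem}[{\cite[Theorems 5.5 and 6.4]{bk13}}]
  \label{thm:bk}
  Consider the diagrams with $p=q=n$ whose lead vertices all have degree one and
  pair the unprimed ends with the primed ends according to $\varpi$. The sum of
  $(-x)^vx^{-e}$ over these diagrams is the expansion of $V_x(\ms,\varpi^{-1}\ms)$
  at $x=\infty$.
\end{theorem}

\begin{example}
  \label{ex:low}
  Take $\langle|S_{21}|^2\rangle$ with $\beta=2$ and all $T_c$ equal to $T=1-\rho$.
  A single link gives $\Delta_1=T/N$, and $\Delta_2=0$. Seven diagrams contribute
  at order three. In units of $T^2(NT)^{-3}$, the one with two encounters gives
  $(1+\rho)^2$, and the one with an encounter of degree six gives
  $-(1+\rho+\rho^2)$. Two diagrams with an encounter and a lead vertex of degree
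  three give $-\rho(1+\rho)$ each. Three diagrams without encounters give $\rho^2$
  each. Hence $\Delta_3=-\rho/N^3$.
\end{example}

From now on $B$ denotes a constant, at least $1$, that depends only on $p$ and $q$.

\begin{lemma}
  \label{lem:count}
  A diagram of order $k$ has at most $2k$ links, and there are at most $B^kk!$ such
  diagrams.
\end{lemma}

\begin{proof}
  From $4v\leq2e$ we get $e\leq2k$. A diagram has no non-trivial automorphisms,
  since each link is identified by its position along an unprimed arc. Its
  encounters can therefore be numbered in $v!$ distinct ways. A diagram with
  numbered vertices is determined by the degrees (at most $4^e$ choices), the
  pairing of the half-edges (at most $2^ee!$), the twists ($2^e$) and the positions
  of the arc ends at the openings (at most $(2p+2q)!$). It remains to use
  $e!/v!\leq2^ek!$ and to sum over $e\leq2k$.
\end{proof}

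%%%%%%%%%%%%%%%%%%%%%%
\section{Summation over the diagrams of fixed duration}
\label{sec:glue}

We now work at finite $M$, where it is convenient to allow more general factors.
Let $R_j,R'_j$ be arbitrary $M\times M$ contractions, and let
$\bu_j,\bv_j,\bu'_j,\bv'_j$ be vectors of norm at most one. Put
\begin{equation}
  \label{eq:X}
  X_j=\bu_j^\T U(1-R_jU)^{-1}\bv_j=\sum_{n\geq1}\bu_j^\T U(R_jU)^{n-1}\bv_j,
  \qquad F=\prod_{j=1}^pX_j,
\end{equation}
define $X'_j$ and $F'$ likewise, and let $C_M=\langle FF'^*\rangle$. In the model
\eqref{eq:model}, $R_j=z_jR(\phi_j)$, while $\bu_j$ and $\bv_j$ are coordinate
vectors multiplied by $\sqrt{T_{o_j}}$ and $z_j\sqrt{T_{i_j}}$.

For a vertex $y$ we define a number $t(y)$ as follows. Give each half-edge at $y$ an
index in $\{1,\ldots,M\}$. A corner where $\gamma_j$ arrives with index $a$ and leaves
with index $b$ carries $(R_j)_{ba}$. The start of $\gamma_j$ carries the corresponding
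component of $\bv_j$, and its end that of $\bu_j$. Primed arcs carry the complex
conjugates of the primed quantities. Multiply these factors and sum over the indices.
At a lead vertex $|t(y)|\leq1$. At an encounter of degree $2l$,
\begin{equation}
  \label{eq:t}
  t(y)=\Tr\bigl(Z_1Z_2^\dagger\cdots Z_{2l-1}Z_{2l}^\dagger\bigr),
\end{equation}
where each $Z_i$ is the matrix of the $i$th corner or its transpose, according to the
direction of passage. For a link $\ell$ we again define $t(\ell)$ by inserting a
vertex of degree two. Let $\Delta_{k,M}$ be the sum, over the diagrams of order $k$, of
\begin{equation}
  \label{eq:weight}
  \prod_{\text{links}}\frac1{M-t(\ell)}\ \prod_{\text{encounters}}\bigl(t(y)-M\bigr)
  \prod_{\text{lead vertices}}t(y).
\end{equation}

In the model \eqref{eq:model}, denote the two brackets in \eqref{eq:Gamma} by
$\epsilon_y$ and $\phi_y$. Then
\begin{equation*}
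  t(y)=\rme^{\rmi\epsilon_y/M}\Bigl(\sum_cr_c^{2l}+L\cos\frac{\phi_y}{\sqrt M}\Bigr)
  +O(1/M).
\end{equation*}
Thus $M-t(y)\to\Gamma(y)$. The lead factors tend to those of
Definition~\ref{def:rules}, so
\begin{equation}
  \label{eq:limit}
  \lim_{M\to\infty}\Delta_{k,M}=\Delta_k .
\end{equation}

Let $\bn=(n_1,\ldots,n_p;n'_1,\ldots,n'_q)$. A superscript $[\bn]$ denotes the part of
degree $n_j-1$ in each $R_j$ and $n'_j-1$ in each $R_j'^*$. Only the terms with
$\sum n_j=\sum n'_j$ are non-zero, and we call this common value $n$ the
\emph{duration}. A superscript $[n]$ denotes the sum of the terms of duration $n$. It is
the coefficient of $\zeta^n$ after all unprimed $R_j$ and $\bv_j$ are multiplied by
$\zeta$.

\begin{lemma}
  \label{lem:glue}
  The series $f_\bn(h)=\sum_k\Delta_{k,M}^{[\bn]}h^k$ represents a rational function,
  with no poles in $|h|\leq M/\kappa n$. If $n\leq M$, it has no poles in $[0,1]$ and
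  $f_\bn(1)=C_M^{[\bn]}$. In particular,
  \begin{equation}
    \label{eq:exact}
    C_M^{[\bn]}=\sum_{k=1}^\infty\Delta_{k,M}^{[\bn]}\qquad\text{if }n\leq\beta M/2 .
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:X}, $C_M^{[\bn]}$ is a sum of averages of $n$ elements of $U$ and $n$
  conjugated elements. We call these elements \emph{steps}. Consecutive steps of the
  same factor meet at a \emph{junction}, which carries an element of $R_j$ or $R_j'^*$.

  In \eqref{eq:wg}, a bijection $\varpi$ groups the $4n$ ends of the steps into $2n$
  pairs with equal indices. The junctions string these pairs into closed cycles and
  $p+q$ open chains. Regard each cycle or chain as a vertex $y$, with the pairs as
  half-edges and the junctions as corners. Summing over its indices gives $t(y)$. For
  $n\leq M$, therefore, $C_M^{[\bn]}$ is the value at $h=1$ of the rational function
  \begin{equation}
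    \label{eq:f}
    \sum_\varpi V_{M/h}(\ms,\varpi^{-1}\ms)
    \prod_{\text{cycles}}\frac{t(y)}h\ \prod_{\text{chains}}t(y).
  \end{equation}
  By \eqref{eq:content}, its non-zero poles have the form $h=M/(i-\kappa j)$ with
  $1\leq i,j\leq n$, so they lie where claimed. It remains to show that the expansion
  of \eqref{eq:f} at $h=0$ is $f_\bn$.

  Expand $V_{M/h}$ by Theorem~\ref{thm:bk}. The arcs of each resulting diagram are the
  steps, and its vertices of degree one are the $2n$ pairs. Colour its encounters black.
  Now fuse the vertices of degree one along the cycles and chains. The chains become
  lead vertices, the cycles become new vertices which we colour white, and the steps
  join up into $p+q$ arcs. We obtain a diagram with black and white encounters, in which
  white vertices of degree two are also allowed. Every such coloured diagram arises
  exactly once, for exactly one $\bn$. Indeed, cutting all corners of its white and lead
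  vertices recovers the original diagram, and the order of the steps along the arcs
  recovers their labels.

  A link has weight $h/M$, a black vertex $-M/h$, and a white vertex $t(y)/h$. Sum over
  $\bn$ as a formal power series in the matrices $R_j$ and $R_j'^*$. The two colours of an
  encounter give $(t(y)-M)/h$. The white vertices of degree two on a link give
  \begin{equation*}
    \frac hM\sum_{i\geq0}\Bigl(\frac{t(\ell)}M\Bigr)^i=\frac h{M-t(\ell)} .
  \end{equation*}
  The total is $h^k$ times \eqref{eq:weight}, as required.
\end{proof}

We also need a rough bound, which is useful when the order exceeds the duration.

\begin{lemma}
  \label{lem:rough}
  For all $n$ and $k$ we have $|\Delta_{k,M}^{[n]}|\leq B^n(4n/M)^k$.
\end{lemma}

\begin{proof}
  Match the ends of the unprimed steps by the junctions, and also match the two free ends
  of each factor. Call this matching $\mj$. Let $\ms'$ and $\mj'$ be the matchings of the
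  primed ends by steps and by junctions, pulled back by $\varpi$. The pair $(\ms',\mj')$
  determines $\varpi$ once the preimages of the $q$ starting points are known, which leaves
  at most $(2n)^q$ choices. The number of cycles in \eqref{eq:f} is at most the number of
  loops of $(\mj,\mj')$, and $|t(y)|\leq M$. On the circle $|h|=M/4n$, \eqref{eq:l1} thus
  gives
  \begin{equation*}
    |f_\bn(h)|\leq(2n)^q\,\|V_{M/h}\|_1\|\Omega_{4n}\|_1\leq(2n)^q3^n .
  \end{equation*}
  Apply Cauchy's estimate and sum over the at most $n^{p+q}$ choices of $\bn$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Summation to all orders}
\label{sec:all}

We keep the setting of Section~\ref{sec:glue} and assume that, for some $g>0$,
\begin{equation}
  \label{eq:g}
  \Tr(1-R_j^\dagger R_j)\geq g,\qquad\Tr(1-R_j'^\dagger R'_j)\geq g
  \qquad\text{for all }j .
\end{equation}
This holds in the model \eqref{eq:model} with $g=\sum T_c$. It implies $g\leq M$ and, by
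the Cauchy--Schwarz inequality, $|t(\ell)|\leq M-g$.

\subsection{Bounds on the diagrams}

An encounter factor can be much larger than $g$. The next inequality shows that the
adjacent links always compensate for this. It takes the place of the exact cancellation
in \cite{bk13}.

\begin{lemma}
  \label{lem:trace}
  If $Y_1,\ldots,Y_l$ are contractions, then
  \begin{equation*}
    |\Tr(1-Y_1\cdots Y_l)|^{1/2}\leq\sum_{i=1}^l|\Tr(1-Y_i)|^{1/2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  By induction it suffices to take $l=2$. A contraction satisfies
  $\|1-Y\|_\HS^2\leq2\operatorname{Re}\Tr(1-Y)$. Take the trace of
  \begin{equation*}
    1-Y_1Y_2=(1-Y_1)+(1-Y_2)-(1-Y_1)(1-Y_2)
  \end{equation*}
  and apply the Cauchy--Schwarz inequality to the last term.
\end{proof}

\begin{lemma}
  \label{lem:bound}
  The function $\Delta_{k,M}(\zeta)=\sum_n\Delta_{k,M}^{[n]}\zeta^n$ is analytic for
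  $|\zeta|\leq\rme^{g/4M}$, and there
  \begin{equation*}
    |\Delta_{k,M}(\zeta)|\leq B^kk!\,\eta^{-k},\qquad\eta=\max\{g,\,M(1-|\zeta|)\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  First let $|\zeta|\leq1$ and absorb $\zeta$ into $R_j$ and $\bv_j$. Then
  $|M-t(\ell)|\geq\eta$ for every link. Let $a_1,\ldots,a_{2l}$ be the values of
  $|M-t(\ell)|$ at the half-edges of an encounter $y$, in cyclic order. The factors in
  \eqref{eq:t} can be grouped into adjacent pairs in two ways. The traces of the pairs are
  the numbers $t(\ell)$ at the odd half-edges in one grouping, and at the even half-edges in
  the other. Lemma~\ref{lem:trace}, applied to both, gives
  \begin{equation}
    \label{eq:vertex}
    |M-t(y)|\leq\sum_{i\text{ odd}}\sqrt{a_i}\sum_{i\text{ even}}\sqrt{a_i}
    \leq l^2\eta\prod_{i=1}^{2l}\sqrt{a_i/\eta}.
  \end{equation}
  Each link has two half-edges, and $\prod l^2\leq4^e$. Hence \eqref{eq:weight} is at most
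  $4^e\eta^{-k}$ in modulus.

  Now move $\zeta$ radially from the unit circle to $|\zeta|\leq\rme^{g/4M}$. Each
  $M-t(\ell)$ changes by at most $g/2$, so it keeps at least half of its modulus. Each
  $M-t(y)$ changes by at most $g\rme^l$, and the right side of \eqref{eq:vertex} is at least
  $g$. The product of the lead factors is at most $2^e$. So the bound gets worse by at most
  an absolute constant to the power $e$. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\subsection{Short durations}

For a power series $f=\sum f^{[n]}\zeta^n$ and an integer $m\geq1$, put
\begin{equation*}
  \chi_m[f]=\sum_n\chi_m(n)f^{[n]},\qquad\chi_m(n)=\min\{1,(2-n/m)_+\}.
\end{equation*}
This is the de la Vall\'ee Poussin mean. As a Fourier multiplier, $\chi_m$ increases the
supremum of a function on a circle by a factor of at most $3$. Suppose that $|f|\leq a$ on
the disc $|\zeta|\leq\rho$. The maximum principle, applied outside or inside this disc,
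gives
\begin{equation}
  \label{eq:vp}
  |\chi_m[f]|\leq3a\rho^{-2m}\ \text{ if }\rho\leq1,\qquad
  |f(1)-\chi_m[f]|\leq4a\rho^{-m}\ \text{ if }\rho\geq1 .
\end{equation}

\begin{lemma}
  \label{lem:short}
  Let $B$ be a constant for which Lemmas~\ref{lem:rough} and~\ref{lem:bound} hold, and let
  $K_0=\lfloor g/2B\rfloor$. There is $\delta>0$, depending only on $B$, such that for
  $1\leq m\leq\delta M$
  \begin{equation*}
    \Bigl|\chi_m[C_M]-\sum_{k<K_0}\Delta_{k,M}\Bigr|\leq4\rme^{-gm/4M}+2^{1-K_0}.
  \end{equation*}
\end{lemma}

\begin{proof}
  For $\delta\leq1/4$, \eqref{eq:exact} gives $\chi_m[C_M]=\sum_k\chi_m[\Delta_{k,M}]$. If
  $k\leq m$, use Lemma~\ref{lem:bound} and \eqref{eq:vp} with $\rho=1-k/2m$. Since
  $\rho^{-2m}\leq4^k$,
  \begin{equation*}
    |\chi_m[\Delta_{k,M}]|\leq3\cdot4^kB^kk!\Bigl(\frac{2m}{kM}\Bigr)^k\leq3(8B\delta)^k .
  \end{equation*}
  If $k>m$, Lemma~\ref{lem:rough} gives the bound
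  $2mB^{2m}(8\delta)^k\leq(16B^2\delta)^k$. For small $\delta$ both bounds are at most
  $2^{-k}$, so the terms with $k\geq K_0$ contribute at most $2^{1-K_0}$.

  For $k<K_0$ we have $B^kk!g^{-k}\leq2^{-k}$. Then \eqref{eq:vp} with $\rho=\rme^{g/4M}$
  gives $|\Delta_{k,M}-\chi_m[\Delta_{k,M}]|\leq4\cdot2^{-k}\rme^{-gm/4M}$, and we sum over
  $k\geq1$.
\end{proof}

\subsection{Long durations}

For long durations we use conservation of flux. In the model \eqref{eq:model}, every factor,
primed or not, satisfies
\begin{equation}
  \label{eq:flux}
  |\bu_j^\T\psi|^2+\|R_j\psi\|^2\leq\|\psi\|^2\ \text{ for all }\psi,\qquad
  |X_j(\zeta U)|\leq2\ \text{ for }|\zeta|<1 .
\end{equation}
In view of \eqref{eq:limit}, the following statement proves Theorem~\ref{thm:main}(i).

\begin{theorem}
  \label{thm:finite}
  Under \eqref{eq:g} and \eqref{eq:flux}, for all $M$ and all $K\geq1$,
  \begin{equation*}
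    \Bigl|C_M-\sum_{k<K}\Delta_{k,M}\Bigr|\leq A^KK!\,g^{-K},
  \end{equation*}
  where $A$ depends only on $p$ and $q$.
\end{theorem}

\begin{proof}
  In this proof $c>0$ and the implied constants depend only on $p$ and $q$. Choose $B$ and
  $\delta$ to serve both for $(p,q)$ and for $(1,1)$. We first show that
  \begin{equation}
    \label{eq:exp}
    C_M-\sum_{k<K_0}\Delta_{k,M}=O(\rme^{-cg}).
  \end{equation}
  The left side is at most $2^{p+q}+1$ in modulus, so we may assume $g\geq16p/\delta$. Then
  $\mu=\lfloor\delta M/8p\rfloor$ is at least $\delta M/16p$.

  Fix $j$ and put $\psi_n=(R_jU)^n\bv_j$. Let $C_{M,a}$ be the mean square of $X_j$ with
  $\bu_j$ replaced by the $a$th coordinate vector, regarded as a series in the duration. Then
  $\sum_aC_{M,a}^{[n]}=\langle\|\psi_{n-1}\|^2\rangle$, which is non-increasing in $n$. The
  function $\chi_{2\mu}-\chi_\mu$ is non-negative, vanishes for $n\geq4\mu$ and has sum
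  $3\mu/2$. Applying Lemma~\ref{lem:short} with $m=\mu$ and $m=2\mu$, we get
  \begin{equation*}
    \mu\,\langle\|\psi_{4\mu}\|^2\rangle
    \leq\sum_{a=1}^M\bigl(\chi_{2\mu}[C_{M,a}]-\chi_\mu[C_{M,a}]\bigr)=O(M\rme^{-cg}).
  \end{equation*}
  By \eqref{eq:flux}, $|X_j^{[n]}|^2\leq\|\psi_{n-1}\|^2-\|\psi_n\|^2$. Terms of different
  degrees in $U$ are orthogonal, because the law of $U$ is invariant under a phase. Therefore
  \begin{equation*}
    \bigl\langle|X_j-\chi_{4\mu}[X_j]|^2\bigr\rangle
    \leq\langle\|\psi_{4\mu}\|^2\rangle=O(\rme^{-cg}).
  \end{equation*}
  Also $|X_j|\leq2$ and $|\chi_{4\mu}[X_j]|\leq6$. Hence $F$ is exponentially close in $L^2$ to
  $\prod_j\chi_{4\mu}[X_j]$, a polynomial of degree at most $m=8p\mu$. The part of $F$ of degree
  above $m$ is thus exponentially small in $L^2$. As $|F'|\leq2^q$, so is $C_M-\chi_m[C_M]$.
  Lemma~\ref{lem:short} now gives \eqref{eq:exp}.

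  It remains to pass from $K_0$ to $K$, using $\rme^{-cg}\leq K!(cg)^{-K}$ and
  Lemma~\ref{lem:bound}. If $K\leq K_0$, the terms with $K\leq k<K_0$ add up to at most
  $2B^KK!g^{-K}$. If $K>K_0$, then $2BK>g$, and each term with $k<K$ is at most
  $(2BK/g)^K\leq(2\rme B)^KK!g^{-K}$.
\end{proof}

\begin{example}
  \label{ex:sharp}
  In Example~\ref{ex:low}, $S_0$ is distributed as $\mathrm{CUE}(N)$, so
  \begin{equation*}
    \langle|(S_0^n)_{21}|^2\rangle=\frac{N^2-\min(n,N)}{N(N^2-1)} .
  \end{equation*}
  Then \eqref{eq:mobius} gives
  \begin{equation*}
    \langle|S_{21}|^2\rangle=\frac{N^2T-1}{N(N^2-1)}+\frac{(1-T)^N}{N(N^2-1)} .
  \end{equation*}
  Here $\Delta_k$ is a multiple of $N^{-k}$. By Theorem~\ref{thm:main}(i) the diagrams sum to
  the first fraction, which begins $T/N-\rho/N^3$ as found above. They miss the second
  fraction, a correction of the kind studied in \cite{obn22}.
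\end{example}

%%%%%%%%%%%%%%%%%%%%%%
\section{Summation below the Heisenberg time}
\label{sec:heis}

In the model \eqref{eq:model} the Heisenberg time is $M$ steps, so \eqref{eq:exact} is the
version of Theorem~\ref{thm:main}(ii) for finite $M$. To pass to the limit we need geometric
convergence that is uniform in $M$, over the whole range of durations.

\begin{lemma}
  \label{lem:uniform}
  Fix $N$ and $r_1,\ldots,r_N\in[0,1]$. Let all $R_j$ and $R'_j$ equal $R=r\oplus1$, and let
  all the vectors be open coordinate vectors. Let $\tau>0$ and $\theta>1$ satisfy
  $\kappa\tau\theta<1$. Then $\sum_{\bn:\,n\leq\tau M}|f_\bn(h)|$ is bounded on the circle
  $|h|=\theta$, uniformly for large $M$.
\end{lemma}

\begin{proof}
  The idea is to express $f_\bn$ through the traces of the closed system. Implied constants are
  independent of $M$, $\bn$ and $h$.

  \emph{Moving the barriers.} The openings of a diagram pair up the ends of its arcs. It
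  suffices to treat the part of $f_\bn$ that comes from one pairing, in which paired ends have
  the same channel. This part is rational, being a partial sum of \eqref{eq:f}. Replace $R$ by
  $R^2$ on the unprimed arcs and by $1$ on the primed arcs. The factors of links and encounters
  do not change. A lead vertex in channel $c$ with $l$ unprimed and $l'$ primed reflections
  changes from $r_c^{l+l'}$ to $r_c^{2l}$, and $l'-l\in\{0,\pm1\}$ is determined by the pairing.
  So the original sum either vanishes or is a fixed multiple of the new sum, which we call
  $\hat f_\bn$.

  For a large integer $m$, pass to dimension $x=mM$. Replace $R$ by $R\otimes1_m$, and tensor
  the two vectors of the $i$th pair with the $i$th coordinate vector of $\mathbb C^m$. This
  removes all other pairings and divides each weight of order $k$ by $m^k$. With
  $D=(1-R^2)\otimes1_m$, \eqref{eq:exact} gives
  \begin{equation}
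    \label{eq:fhat}
    \hat f_\bn(1/m)=\Bigl\langle\prod_{j=1}^p\bu_j^\T U\bigl((1-D)U\bigr)^{n_j-1}\bv_j
    \prod_{j=1}^q\bv_j'^\T U^{-n'_j}\bu'_j\Bigr\rangle_x ,
  \end{equation}
  where the subscript is the size of the ensemble.

  \emph{Averaging over the eigenvectors.} Expand \eqref{eq:fhat} by choosing $a$ of the $n-p$
  junctions to carry $-D$. Each term is a product of traces, made of powers of $U$ and of
  $d=a+p+q$ constant matrices. These are $a$ copies of $D$ and $p+q$ matrices of rank one. The
  law of $U$ is invariant under conjugation by $O(x)$ or $U(x)$, so we may average the constant
  matrices by \eqref{eq:twirl}. Since $U$ is symmetric when $\beta=1$, the term becomes
  \begin{equation}
    \label{eq:traces}
    \pm\sum_\mm w_\mm\Bigl\langle\prod_i\Tr U^{k_i}\Bigr\rangle_x,\qquad
    w_\mm=\sum_{\mm'}\Omega_x^{-1}(\mm,\mm')Y(\mm').
  \end{equation}
  The matching $\mm$ distributes the $d$ powers of $U$ among the traces, and $k_i$ is the sum of
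  the exponents in the $i$th trace. The weights $w_\mm$ do not depend on these exponents.

  All these expressions are rational in $h=1/m$. The resulting formula for $\hat f_\bn(h)$
  therefore holds for $|h|=\theta$, with $x=M/h$. There $|x|-\kappa(n+q)$ is at least a positive
  multiple of $M$, so \eqref{eq:l1} applies. The contraction $Y(\mm')$ is a product over loops.
  A loop gives $h^{-1}\sum_cT_c^l$ if it contains only copies of $D$, and a number in $[0,1]$
  otherwise. Each of these is at most $N$ in modulus, so
  \begin{equation}
    \label{eq:w}
    \sum_\mm|w_\mm|\leq\prod_{i=0}^{d-1}\frac{N+\kappa i}{|x|-\kappa i}.
  \end{equation}

  \emph{Traces of the closed system.} For a partition $\nu$ with $l$ parts, put
  $p_\nu=\prod_i\Tr U^{\nu_i}$, and let $z_\nu$ be the order of the centraliser of a permutation
  of cycle type $\nu$. Let $A_\nu$ be the indicator matrix of the pairs of matchings of type
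  $\nu$. Such a pair is fixed by $\kappa^lz_\nu$ of the bijections $\varpi$. If $|\mu|=|\nu|$ and
  $(\ms,\mj)$ has type $\mu$, then \eqref{eq:wg} and commutativity give
  \begin{equation*}
    \frac{\langle p_\mu p_\nu^*\rangle_x}{\kappa^lz_\nu}
    =(V_xA_\nu\Omega_x)(\ms,\mj)=(V_x\Omega_xA_\nu)(\ms,\mj).
  \end{equation*}
  The $A_\nu$ add up to the matrix of ones. So the sum of the moduli over $\nu$ is at most
  $\|V_x\Omega_x\|_1$, which is $O(1)$ for $|\mu|\leq n$ by \eqref{eq:l1}. The number of orderings
  of $\nu$, multiplied by $z_\nu$, is $l!\prod\nu_i$. Hence, for $l\leq q$ and $|\mu|\leq n$,
  \begin{equation}
    \label{eq:rowsum}
    \sum_{\nu_1,\ldots,\nu_l\geq1}|\langle p_\mu p_\nu^*\rangle_x|=O(M^l).
  \end{equation}

  \emph{Summing over the durations.} Fix $n_1,\ldots,n_p$, the chosen junctions and $\mm$. Suppose
  that $b$ of the traces in \eqref{eq:traces} contain primed exponents, and select one primed
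  exponent in each. The other $q-b$ take at most $M^{q-b}$ values. Once they are fixed, the
  selected ones are determined by the $b$ corresponding numbers $k_i$. A positive $k_i$ takes at
  most $n$ values, a zero $k_i$ gives the factor $|x|\leq M$, and the negative ones are summed by
  \eqref{eq:rowsum}. Altogether,
  \begin{equation*}
    \sum_{n'_1+\cdots+n'_q=n}\Bigl|\Bigl\langle\prod_i\Tr U^{k_i}\Bigr\rangle_x\Bigr|=O(M^q).
  \end{equation*}
  There are at most $M^p$ choices of $n_1,\ldots,n_p$ and at most $\binom na$ choices of the
  junctions. The product of $M^{p+q}\binom na$ and the bound \eqref{eq:w} is
  \begin{equation*}
    \prod_{i=0}^{a-1}\frac{\kappa(n-i)}{|x|-\kappa i}\cdot
    \frac{\prod_{i=0}^{d-1}(N+\kappa i)}{\kappa^aa!}\cdot
    \prod_{i=a}^{d-1}\frac M{|x|-\kappa i}.
  \end{equation*}
  The first factor is at most $(\kappa\tau\theta)^a$, the second grows polynomially in $a$, and the
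  third is $O(1)$. The sum over $a$ is therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  Put $\widehat W(t)=\int W(\omega)\rme^{\rmi\omega t}\rmd\omega$. Shifting the unprimed energies by
  $\omega$ multiplies the terms of duration $n$ by $\rme^{\rmi\omega n/M}$. By \eqref{eq:exact},
  \begin{equation*}
    \int WC_M\,\rmd\omega=\sum_k\sum_{n\leq\tau M}\widehat W(n/M)\Delta_{k,M}^{[n]}
    =\sum_k\int W\Delta_{k,M}\,\rmd\omega .
  \end{equation*}
  The energies only multiply $\Delta_{k,M}^{[\bn]}$ by a phase. Choose $\theta>1$ with
  $\kappa\tau\theta<1$. By Lemma~\ref{lem:uniform} and Cauchy's formula, the $k$th term is
  $O(\theta^{-k})$ uniformly in $M$. Both $C_M$ and each $\Delta_{k,M}$ are bounded uniformly in
  $M$ and $\omega$, so we may let $M\to\infty$ by dominated convergence.
\end{proof}

\begin{remark}
  The threshold $\beta/2$ is already sharp for a closed cavity. For $R=1$ the term of duration $n$
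  is
  \begin{equation*}
    \langle|(U^n)_{11}|^2\rangle=\frac{\kappa M+\langle|\Tr U^n|^2\rangle}{M(M+\kappa)} .
  \end{equation*}
  If $\beta=2$, the diagrams replace $\langle|\Tr U^n|^2\rangle=\min(n,M)$ by $n$, which is wrong
  for $n>M$. If $\beta=1$ and $n/M\to t$, they produce the Taylor series of the form factor
  $2t-t\ln(1+2t)$, which diverges for $t>1/2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%
\section{Summation for ideal leads}
\label{sec:ideal}

In this section the fields vanish, the energies are real, and we take
$z=\rme^{\rmi\epsilon/L}$, as Lemma~\ref{lem:limit} permits. Unless barriers are mentioned, $R$ is
the projector onto the closed coordinates. We put $G=U(1-RU)^{-1}$.

\subsection{Dependence on the number of channels}

We use the decomposition of Hua, Faraut and Kor\'anyi \cite{fk90}. The polynomials in the entries of
an $M\times M$ matrix, symmetric if $\beta=1$, split into orthogonal components. These are indexed by
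the partitions $\lambda$ with at most $M$ parts, and have degree $|\lambda|$. On each component, the
inner product of the circular ensemble is the Gaussian inner product divided by $[M]_\lambda$. For
polynomials in a fixed corner of the matrix, neither the components nor the Gaussian inner product
depend on $M$.

Suppose that $F$ and $F'$ involve only $N_0$ of the open coordinates. Then they are power series in a
corner of $U$ of size $M_0=N_0+L$. With $\nu=N-N_0$ it follows that
\begin{equation}
  \label{eq:hua}
  \langle FF'^*\rangle_M=\sum_\lambda\langle F_\lambda F_\lambda'^*\rangle_{M_0}
  \frac{[M_0]_\lambda}{[M]_\lambda},\qquad
  0<\frac{[M_0]_\lambda}{[M]_\lambda}\leq\Bigl(1+\frac{|\lambda|}M\Bigr)^{-\nu/2}.
\end{equation}
For the inequality, list the boxes of $\lambda$ row by row. The $l$th box has $\kappa j-i\leq2l$, so it
contributes at most $\exp(-\nu/(M+2l))$. Now compare $\sum_l(M+2l)^{-1}$ with an integral.

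As a first consequence, let $F$ be a product of $d$ entries of $G$. Then $|F^{[n]}|\leq n^d$, and so, for
$N\geq2d$,
\begin{equation}
  \label{eq:Gtail}
  \langle|F^{[n]}|^2\rangle\leq n^{2d}(1+n/M)^{-(N-2d)/2}.
\end{equation}
As a second consequence, Theorem~\ref{thm:main}(i) can be differentiated. Below, $\partial^\alpha$ is a
partial derivative in $\beps$.

\begin{lemma}
  \label{lem:deriv}
  Fix $\alpha$ and $T_0>0$, and allow any barriers with $T_c\geq T_0$. For large $N$, the derivative
  $\partial^\alpha C$ exists, is the limit of $\partial^\alpha C_M$, and may be taken inside the average.
  For every $K$,
  \begin{equation*}
    \partial^\alpha C=\sum_{k<K}\partial^\alpha\Delta_k+O(N^{-K-|\alpha|}),
  \end{equation*}
  uniformly in the energies, barriers and channel indices.
\end{lemma}

\begin{proof}
  Let $F$ be a product of entries of the ideal matrices $S_0(\epsilon_j)$. In the ensemble of size $M_0$,
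  its part of degree at most $tL$ has $L^2$ norm at most $1$. This part is a trigonometric polynomial in the
  energies, with frequencies at most $t$. By Bernstein's inequality, its derivative $\partial^\alpha$ has norm
  at most $t^{|\alpha|}$. For $L\geq N$, taking $t=2^l$ in \eqref{eq:hua} gives
  \begin{equation*}
    \langle|\partial^\alpha F|^2\rangle_M\leq1+\sum_{l\geq1}4^{l|\alpha|}(1+2^{l-2})^{-\nu/2},
  \end{equation*}
  which is finite for $\nu>4|\alpha|$. So any fixed moment of any fixed derivative of an entry of $S_0$ is
  bounded, uniformly for $L\geq N$ and $N$ large.

  In \eqref{eq:mobius} we have $\|(1-rS_0)^{-1}\|\leq2/T_0$. By H\"older's inequality, the corresponding moments
  for $\widetilde S$ are bounded by powers of $N$, uniformly in $L$ and the energies. Together with
  Lemma~\ref{lem:limit} this proves the first assertion. It also bounds each derivative of $C$ by a power of $N$.

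  Next, $\partial^\alpha\Delta_k=O(N^{-k-|\alpha|})$. Indeed, \eqref{eq:vertex} holds in the limit, and $\Gamma$ is
  affine in the energies. A derivative either adds a link factor, of modulus at most $1/g$, or replaces by a
  constant an encounter factor whose bound was at least $g$.

  Finally, for $\alpha\neq0$ apply the Landau--Kolmogorov inequality
  \begin{equation*}
    \sup|\partial^\alpha E|^2\leq\mathrm{const}\cdot\sup|E|\,
    \max_{|\alpha'|=2|\alpha|}\sup|\partial^{\alpha'}E|
  \end{equation*}
  to $E=C-\sum_{k<K'}\Delta_k$ on $\mathbb R^{p+q}$. We have $\sup|E|=O(N^{-K'})$ by \eqref{eq:main}, while the last
  factor is bounded by a power of $N$ that does not depend on $K'$. Take $K'$ large and discard the terms with
  $K\leq k<K'$.
\end{proof}

\subsection{A recursion}

The next lemma extends Samuel's recursion for the class coefficients \cite{s80,bb96} from $U$ to $G$.

\begin{lemma}
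  \label{lem:rational}
  Let $\Psi$ be a monomial of degree $d\geq1$ in the entries of $G$ and $G^\dagger$. For all $N$ above a bound
  depending only on $d$,
  \begin{equation*}
    \langle\Psi\rangle=\sum_{k\geq1}c_kN^{-k},\qquad|c_k|\leq(12d)^k ,
  \end{equation*}
  and this is a rational function of $N$. The coefficients depend only on which indices of $\Psi$ coincide and
  which are open. In particular, they do not depend on $L$.
\end{lemma}

\begin{proof}
  For a matrix $Y$ define a derivation on polynomials in $G$ and $G^\dagger$ by
  \begin{equation*}
    \partial_YG=(1+GR)YG,\qquad\partial_YG^\dagger=-G^\dagger Y(1+RG^\dagger),
  \end{equation*}
  adding to each right side its transpose if $\beta=1$. For anti-Hermitian $Y$ this is the derivative along
  $U\mapsto\rme^{sY}U$, or along $U\mapsto\rme^{sY}U\rme^{sY^\T}$. These maps preserve the ensemble, so
  $\langle\partial_Y\Phi\rangle=0$ for every polynomial $\Phi$ of degree at most $d$. To justify this, first replace
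  $R$ by $\zeta R$ with $\zeta<1$. For large $N$, \eqref{eq:Gtail} bounds the moments of order $2d+2$ uniformly as
  $\zeta\uparrow1$, so we can pass to the limit. By complex linearity the identity holds for all $Y$.

  Let $E_{ac}$ be the matrix units. Sum the identities
  $\langle\partial_{E_{ac}}(G^\dagger_{bc}\Phi)\rangle=0$ over the open indices $c$. The result is
  \begin{equation}
    \label{eq:recursion}
    \bigl(N+(\kappa-1)(1-R)_{bb}\bigr)\langle G^\dagger_{ba}\Phi\rangle=\langle\mathcal D\Phi\rangle,
  \end{equation}
  where $\mathcal D$ is $\partial_Y$ with $Y=E_{ab}G^\dagger(1-R)$. Since $G=U(1+RG)$ and $U$ is unitary,
  \begin{equation}
    \label{eq:ward}
    G^\dagger(1-R)G=1+RG+G^\dagger R .
  \end{equation}
  Therefore
  \begin{equation*}
    \mathcal DG=(1+GR)E_{ab}(1+RG+G^\dagger R),\qquad
    \mathcal DG^\dagger=-G^\dagger E_{ab}G^\dagger(1-R),
  \end{equation*}
  again with the transposes added if $\beta=1$. Thus $\mathcal D$ raises the degree by at most one. As $R$ is
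  diagonal, it introduces no new indices.

  Fix the indices of $\Psi$, and let $\mathbf y$ list the averages of all monomials in these indices that have degree
  at most $d$ and contain $G^\dagger$. Non-constant monomials without $G^\dagger$ have mean zero. So
  \eqref{eq:recursion} is a finite system $N\mathbf y=\mathcal A\mathbf y+\mathbf y_0$, with $\mathcal A$ and
  $\mathbf y_0$ independent of $N$ and $L$. In each row the moduli of the coefficients on the right add up to at
  most $12(d-1)+1$. Hence $\mathbf y=\sum_{k\geq1}N^{-k}\mathcal A^{k-1}\mathbf y_0$.
\end{proof}

\begin{theorem}
  \label{thm:taylor}
  Let the leads be ideal, let $\alpha$ be a multi-index, and put $d=p+q+|\alpha|$. For all large $N$,
  \begin{equation*}
    \frac{\partial^\alpha C(0)}{\alpha!}=\sum_{k\geq1}\frac{\partial^\alpha\Delta_k(0)}{\alpha!}
    =\sum_{k\geq1}c_{\alpha,k}N^{-k},
  \end{equation*}
  where $c_{\alpha,k}$ is the coefficient of $\beps^\alpha$ in $P_k$. The sum is a rational function of $N$, and
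  $|c_{\alpha,k}|\leq(12d)^k$.
\end{theorem}

\begin{proof}
  Near $z=1$ we have $S=z\sum_l(z-1)^lP^\T G(RG)^lP$. The coefficient of $\epsilon^l$ is therefore
  $\rmi^lL^{-l}P^\T G(RG)^lP$, plus such expressions with smaller $l$ multiplied by $O(1/L)$. An entry of
  $L^{-l}G(RG)^l$ is a mean of monomials over $l$ closed indices. By Lemma~\ref{lem:rational}, only the choices with
  all closed indices distinct matter as $L\to\infty$. So $\partial^\alpha C(0)/\alpha!$ is a power of $\rmi$ times the
  average of one monomial of degree $d$, and it has a convergent expansion with the stated properties.

  On the other hand, $\partial^\alpha\Delta_k(0)$ is a constant multiple of $N^{-k-|\alpha|}$. By
  Lemma~\ref{lem:deriv} these terms form an asymptotic expansion of the same function, so the two expansions
  coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delay}]
  A moment of $Q$ is a sum, over channel indices, of derivatives of correlators \eqref{eq:C} at zero energy. The
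  number of terms with a given pattern of coincident indices is a polynomial in $N$. The claims about the
  differentiated series thus follow from Theorem~\ref{thm:taylor} and Lemma~\ref{lem:deriv}.

  The rules of \cite{kss14} concern pairs of trajectories that end at a common point inside the cavity. A link gives
  $1/N$, and an encounter gives $-N$, $1$ or $0$ according as it contains no end point, one, or several. At zero
  energy, \eqref{eq:ward} gives $LQ=1+P^\T G^\dagger RGP$. As in the last proof, for large $N$,
  \begin{equation*}
    \lim_{L\to\infty}\Bigl\langle\prod_{j=1}^nQ_{a_jb_j}\Bigr\rangle
    =\Bigl\langle\prod_{j=1}^nG_{x_jb_j}G^*_{x_ja_j}\Bigr\rangle,
  \end{equation*}
  where $x_1,\ldots,x_n$ are distinct closed indices. By Lemma~\ref{lem:rational} we may take $L=n$ on the right.
  This is a correlator of the form \eqref{eq:X}. In \eqref{eq:weight}, a link gives $1/N$ and an encounter $-N$. A lead
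  vertex at an open channel must have degree one, while the vertex at each $x_j$ gives $1$ whatever its degree. These
  are exactly the rules just quoted.

  By \eqref{eq:Gtail}, the durations above $\lfloor\delta M\rfloor$ contribute an amount exponentially small in $N$.
  Lemmas~\ref{lem:short} and~\ref{lem:bound} then show that the diagrams give the asymptotic expansion of the
  correlator. By Lemma~\ref{lem:rational} this expansion converges to it.
\end{proof}

\subsection{Borel summation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
  Let $N_0$ be the number of distinct channels in \eqref{eq:C}, and put
  $a_\lambda(\beps)=\langle F_\lambda F_\lambda'^*\rangle_{M_0}$. Since $|F|,|F'|\leq1$, we have
  $\sum_\lambda|a_\lambda|\leq1$. Let $\xi_\lambda$ be a sum of independent exponential random variables, one of rate
  $M_0+\kappa j-i$ for each box $(i,j)$ of $\lambda$. Then
  $\mathbb E\,\rme^{-\nu\xi_\lambda}=[M_0]_\lambda/[M_0+\nu]_\lambda$. For $N>N_0$, \eqref{eq:hua} becomes
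  \begin{equation}
    \label{eq:laplace}
    \begin{gathered}
    C_M=N^2\int_0^\infty\rme^{-Ns}I_L(s,\beps)\,\rmd s,\\
    I_L(s,\beps)=\sum_\lambda a_\lambda(\beps)\,
    \mathbb E\bigl[\rme^{N_0\xi_\lambda}(s-\xi_\lambda)_+\bigr].
    \end{gathered}
  \end{equation}
  The function $I_L$ does not depend on $N$, vanishes at $s=0$, and satisfies $|\partial_sI_L|\leq\rme^{N_0s}$. A
  Laplace transform is determined by its values at all large integers. By Lemma~\ref{lem:limit} and the
  Arzel\`a--Ascoli theorem, $I_L$ therefore converges pointwise to a function $I$, and \eqref{eq:laplace} holds for
  $C$ and $I$.

  Fix $s$. If $|\lambda|>\rme^{2s}L$, then for every positive integer $\nu$, \eqref{eq:hua} gives
  \begin{equation*}
    \mathbb P(\xi_\lambda\leq s)\leq\rme^{\nu s}\Bigl(1+\frac{\rme^{2s}L}{M_0+\nu}\Bigr)^{-\nu/2}
    \xrightarrow[L\to\infty]{}(1+\rme^{-2s})^{-\nu/2}.
  \end{equation*}
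  As $\nu$ is arbitrary, these partitions do not contribute to $I(s,\beps)$. The others add up to a trigonometric
  polynomial in $\beps$, bounded by $s\rme^{N_0s}$ and with frequencies at most $\rme^{2s}$. By Bernstein's inequality,
  $I(s,\cdot)$ extends to an entire function, and for real $\beps$
  \begin{equation}
    \label{eq:Ibound}
    |\partial^\alpha I(s,\beps)|\leq s\,\rme^{(N_0+2|\alpha|)s}.
  \end{equation}
  The same inequality shows that the derivatives are continuous in $s$.

  Write $I=\sum_\alpha I_\alpha(s)\beps^\alpha$. For large $N$, \eqref{eq:Ibound} lets us differentiate under the
  integral. Theorem~\ref{thm:taylor} and uniqueness of the Laplace transform give
  \begin{equation*}
    I_\alpha(s)=\sum_{k\geq1}c_{\alpha,k}\frac{s^{k+1}}{(k+1)!}.
  \end{equation*}
  So $I_\alpha$ is entire, with $|I_\alpha(s)|\leq|s|\rme^{12(p+q+|\alpha|)|s|}$.

  Fix $\rho\geq1$. For some $b$ independent of $\alpha$, we have $|I_\alpha|\leq b^{|\alpha|+1}$ on the disc
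  $|s|\leq2\rho$. By \eqref{eq:Ibound} we may also assume $|I_\alpha|\leq b^{|\alpha|+1}/\alpha!$ on $[0,1]$. The
  two-constants theorem, applied in the disc slit along $[0,1]$, gives
  \begin{equation*}
    |I_\alpha(s)|\leq b^{|\alpha|+1}(\alpha!)^{-\vartheta}\qquad\text{for }|s|\leq\rho,
  \end{equation*}
  where $\vartheta>0$ depends only on $\rho$. Hence $\sum_\alpha I_\alpha(s)\beps^\alpha$ converges locally uniformly for
  all complex $s$ and $\beps$, and $I$ is entire. Its Taylor coefficients show that $\partial_sI=\mathcal B$. Since
  $|\partial_sI|\leq\rme^{N_0s}$ for $s\geq0$ and real $\beps$, an integration by parts in \eqref{eq:laplace} completes the
  proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

The equivalence between the semiclassical rules and RMT does not depend on links and encounters cancelling exactly. It
holds to all orders for every polynomial in the elements of $S$, with arbitrary energies, fields and barriers. For
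transparencies bounded away from zero, this covers transport moments with different barriers in each lead, the moments
of the time delay, and each of the correlators $\langle\Tr[S(\epsilon)S^\dagger(-\epsilon)]^n\rangle$ used for Andreev
billiards \cite{kr13}. What the diagrams can miss is exponentially small in $g$.

Some cases remain open. We proved the exact statements only at zero field, and Borel summation only when at least one
channel is absent from the correlator. With TRS and durations between one half and one Heisenberg time,
Lemma~\ref{lem:glue} recovers the RMT answer by analytic continuation in $h$ at each finite $M$, but we have not shown that
this continuation commutes with the limit $M\to\infty$. We have not treated the symplectic class, the infinite sum over $n$
needed for the Andreev density of states, or Ehrenfest-time effects.

\begin{thebibliography}{99}

\bibitem{aw15}
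M.~Aizenman and S.~Warzel.
\newblock On the ubiquity of the Cauchy distribution in spectral problems.
\newblock {\em Probab. Theory Related Fields}, 163:61--87, 2015.

\bibitem{a26}
I.~F. Araujo.
\newblock Exact finite-channel Schur moments of the Wigner--Smith matrix with a tunnel barrier.
\newblock {\tt arXiv:2610.04170}, 2026.

\bibitem{bn21}
P.~H.~S. Bento and M.~Novaes.
\newblock Semiclassical treatment of quantum chaotic transport with a tunnel barrier.
\newblock {\tt arXiv:2008.07419}, 2020.

\bibitem{bk10}
G.~Berkolaiko and J.~Kuipers.
\newblock Moments of the Wigner delay times.
\newblock {\em J. Phys. A}, 43:035101, 2010.

\bibitem{bk11}
G.~Berkolaiko and J.~Kuipers.
\newblock Transport moments beyond the leading order.
\newblock {\em New J. Phys.}, 13:063020, 2011.

\bibitem{bk13}
G.~Berkolaiko and J.~Kuipers.
\newblock Combinatorial theory of the semiclassical evaluation of transport moments I: Equivalence with the random matrix approach.
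\newblock {\em J. Math. Phys.}, 54:112103, 2013. Theorem numbers refer to {\tt arXiv:1305.4875}.

\bibitem{bb96}
P.~W. Brouwer and C.~W.~J. Beenakker.
\newblock Diagrammatic method of integration over the unitary group, with applications to quantum transport in mesoscopic systems.
\newblock {\em J. Math. Phys.}, 37:4904--4934, 1996.

\bibitem{bb97}
P.~W. Brouwer and M.~B\"uttiker.
\newblock Charge-relaxation and dwell time in the fluctuating admittance of a chaotic cavity.
\newblock {\em Europhys. Lett.}, 37:441--446, 1997.

\bibitem{bfb99}
P.~W. Brouwer, K.~M. Frahm, and C.~W.~J. Beenakker.
\newblock Distribution of the quantum mechanical time-delay matrix for a chaotic cavity.
\newblock {\em Waves in Random Media}, 9:91--104, 1999.

\bibitem{cs06}
B.~Collins and P.~\'Sniady.
\newblock Integration with respect to the Haar measure on unitary, orthogonal and symplectic group.
\newblock {\em Comm. Math. Phys.}, 264:773--795, 2006.

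\bibitem{fk90}
J.~Faraut and A.~Kor\'anyi.
\newblock Function spaces and reproducing kernels on bounded symmetric domains.
\newblock {\em J. Funct. Anal.}, 88:64--89, 1990.

\bibitem{k09}
J.~Kuipers.
\newblock Semiclassics for chaotic systems with tunnel barriers.
\newblock {\em J. Phys. A}, 42:425101, 2009.

\bibitem{kr13}
J.~Kuipers and K.~Richter.
\newblock Transport moments and Andreev billiards with tunnel barriers.
\newblock {\em J. Phys. A}, 46:055101, 2013.

\bibitem{kss14}
J.~Kuipers, D.~V. Savin, and M.~Sieber.
\newblock Efficient semiclassical approach for time delays.
\newblock {\em New J. Phys.}, 16:123018, 2014.

\bibitem{m12}
S.~Matsumoto.
\newblock General moments of matrix elements from circular orthogonal ensembles.
\newblock {\em Random Matrices Theory Appl.}, 1:1250005, 2012.

\bibitem{mhbh07}
S.~M\"uller, S.~Heusler, P.~Braun, and F.~Haake.
\newblock Semiclassical approach to chaotic quantum transport.
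\newblock {\em New J. Phys.}, 9:12, 2007.

\bibitem{mhbha05}
S.~M\"uller, S.~Heusler, P.~Braun, F.~Haake, and A.~Altland.
\newblock Periodic-orbit theory of universality in quantum chaos.
\newblock {\em Phys. Rev. E}, 72:046207, 2005.

\bibitem{n13}
M.~Novaes.
\newblock A semiclassical matrix model for quantum chaotic transport.
\newblock {\tt arXiv:1311.7287}, 2013.

\bibitem{n15}
M.~Novaes.
\newblock Semiclassical matrix model for quantum chaotic transport with time-reversal symmetry.
\newblock {\em Ann. Phys.}, 361:51, 2015.

\bibitem{n15b}
M.~Novaes.
\newblock Statistics of time delay and scattering correlation functions in chaotic systems II. Semiclassical approximation.
\newblock {\tt arXiv:1507.05526}, 2015.

\bibitem{n22}
M.~Novaes.
\newblock Semiclassical approach to $S$ matrix energy correlations and time delay in chaotic systems.
\newblock {\tt arXiv:2202.08609}, 2022.

\bibitem{n23}
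M.~Novaes.
\newblock Semiclassical calculation of time delay statistics in chaotic quantum scattering.
\newblock {\tt arXiv:2209.05963}, 2022.

\bibitem{n26}
M.~Novaes.
\newblock Semiclassical theory of transport.
\newblock {\tt arXiv:2604.13193}, 2026.

\bibitem{nk23}
M.~Novaes and J.~Kuipers.
\newblock Effect of a tunnel barrier on time delay statistics.
\newblock {\tt arXiv:2302.09030}, 2023.

\bibitem{obn22}
L.~H. Oliveira, P.~H.~S. Bento, and M.~Novaes.
\newblock Exponentially small quantum correction to conductance.
\newblock {\tt arXiv:2206.02049}, 2022.

\bibitem{pb03}
M.~L. Polianski and P.~W. Brouwer.
\newblock Scattering matrix ensemble for time-dependent transport through a chaotic quantum dot.
\newblock {\em J. Phys. A}, 36:3215, 2003.

\bibitem{rs02}
K.~Richter and M.~Sieber.
\newblock Semiclassical theory of chaotic quantum transport.
\newblock {\em Phys. Rev. Lett.}, 89:206801, 2002.

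\bibitem{s80}
S.~Samuel.
\newblock $\mathrm U(N)$ integrals, $1/N$, and the De Wit--'t Hooft anomalies.
\newblock {\em J. Math. Phys.}, 21:2695--2703, 1980.

\bibitem{vwz85}
J.~J.~M. Verbaarschot, H.~A. Weidenm\"uller, and M.~R. Zirnbauer.
\newblock Grassmann integration in stochastic quantum physics: the case of compound-nucleus scattering.
\newblock {\em Phys. Rep.}, 129:367--438, 1985.

\bibitem{w07}
R.~S. Whitney.
\newblock Suppression of weak localization and enhancement of noise by tunneling in semiclassical chaotic transport.
\newblock {\em Phys. Rev. B}, 75:235404, 2007.

\bibitem{zj10}
P.~Zinn-Justin.
\newblock Jucys--Murphy elements and Weingarten matrices.
\newblock {\em Lett. Math. Phys.}, 91:119--127, 2010.

\bibitem{z98}
M.~R. Zirnbauer.
\newblock The color-flavor transformation and a new approach to quantum chaotic maps.
\newblock {\tt arXiv:chao-dyn/9810016}, 1998.

\end{thebibliography}

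\end{document}
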